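# A short proof that convolutions of Lie algebra word maps are (FRS)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word $w$ in a free Lie algebra on $r$ letters defines a polynomial map $\varphi_w:\mathfrak g^r\to\mathfrak g$ on every Lie algebra $\mathfrak g$. Glazer and Hendel proved that, on any simple Lie algebra in characteristic zero, a convolution of $O(d^3)$ non-zero word maps of degree at most $d$ is flat, and that $O(d^4)$ of them give fibers with rational singularities.

We give a short proof of this theorem, which also shows that $384d^3$ maps suffice for both conclusions. The idea is to restrict each word map to a linear subspace on which it is either a power of one variable or a product of rectangular matrices.

## 1. Introduction

### 1.1. Motivation

A Waring type problem asks how many values of a map must be added, or multiplied, to reach every element of its target. For Lie algebras the relevant operation is the following.

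**Definition 1.1.** The *convolution* of two maps $\varphi:X\to V$ and $\psi:Y\to V$ into a vector space is the map $\varphi*\psi:X\times Y\to V$ given by $(x,y)\mapsto\varphi(x)+\psi(y)$.

Let $K$ be a field of characteristic $0$ and let $\mathcal L_r$ be the free $K$-Lie algebra on $X_1,\dots,X_r$, graded by giving each letter degree $1$. Its elements are called *words*. Evaluating a word $w$ in a Lie algebra $\mathfrak g$ gives the *word map* $\varphi_w:\mathfrak g^r\to\mathfrak g$.

Borel [Bor83] showed that non-trivial group words are dominant on connected semisimple groups, and [BGKP12] contains a partial analogue for Lie algebras. For finite simple groups, Larsen, Shalev and Tiep [LST19] showed that boundedly many convolutions of a word have fibers of nearly equal size. Counting points over $\mathbb Z/p^k\mathbb Z$ involves the singularities of the fibers as well, which leads to a geometric problem.

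**Question 1.2.** How many word maps of degree at most $d$ must be convolved to obtain a flat map with mildly singular fibers, independently of the simple Lie algebra?

### 1.2. Main results

**Definition 1.3** ([AA16]). A morphism $\varphi:X\to Y$ of smooth varieties is *(FRS) at* $x\in X$ if it is flat at $x$ and its scheme-theoretic fiber through $x$ has rational singularities near $x$. In particular, this fiber is normal and reduced at $x$. The morphism is *(FRS)* if it is (FRS) at all points.

**Theorem A** (Theorem 3.1). *Let $\mathfrak g$ be a simple $K$-Lie algebra, and let $w_1,\dots,w_m$ be words of degree at most $d$ whose word maps on $\mathfrak g$ are non-zero.*

1. *If $m\ge384d^3$, then $\varphi_{w_1}*\dots*\varphi_{w_m}$ is (FRS).*
2. *If $m\ge768d^3$, then its fibers moreover have terminal singularities.*

### 1.3. Further discussion of the main results

Aizenbud and Avni [AA16] answered Question 1.2 for the commutator on classical Lie algebras. The general answer is the main theorem of Glazer and Hendel [GH24, Theorems A and 4.9]. For a constant $C<10^6$, they obtain flatness for $m\ge Cd^3$, normal fibers for $m\ge Cd^3+2$, the (FRS) property for $m\ge Cd^4$, and terminal fibers for $m\ge Cd^4+2$. Theorem 3.1 implies all four assertions with $C=768$, and lowers the exponent in the last two from $4$ to $3$. Engel words show that the exponent is at least $1$ [GH24, §1.3].

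The proof in [GH24] is the only earlier one we know of. It passes from distinct words to a single word by Fourier analysis, and encodes that word by a hypergraph with typed edges. It then simplifies the hypergraph through a sequence of eliminations and colorings, with separate treatments of the different kinds of roots. Jet schemes are used for the Cartan subalgebra, and $p$-adic oscillatory integrals for low rank. None of these tools is needed below, and we use no result of [GH24].

We do not address the results of [GH24] on associative words or on groups. For recent work on compact Lie groups, see [AGL, AGKL].

### 1.4. Methods and main ideas of the proof

As in [AA16, GH24], we rely on Elkik's theorem, by which the (FRS) property may be checked on a degeneration. The degeneration we use most is restriction to a linear subspace. After passing to homogeneous words, there are three steps.

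1. On a line, a word map has the form $z\mapsto z^ev$. A sum of $d\dim\mathfrak g+2$ such maps in general position defines an isolated rational singularity. This settles low rank (§4.1).
2. On a staircase of blocks in $\mathfrak{sl}_n$, every word becomes a matrix product $A_1\cdots A_e$, with values in one off-diagonal block. A single quadratic weight shows that two words give an (FRS) map to this block (§4.2).
3. A classical Lie algebra of high rank is the sum of $O(d^3)$ conjugates of the block (§4.3).

The main simplification is that the restricted maps in (2) take *all* their values in the block. Different blocks therefore do not interfere, and (3) is a question of linear algebra.

The staircase is a block version of the classical substitution from the theory of polynomial identities (see [AL50]), which appears with matrix units in [GH24, §5.3]. The quadratic weight adapts Strassen's degeneration of matrix multiplication [Str87], extended to longer products by Vrana and Christandl [VC17]. The averaging weight of [GH24, §5.1] plays a related role. Spanning a representation by translates of a subspace is studied in general by Jezernik and Špenko [JŠ]; we prove the case we need directly.

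### 1.5. Conventions

- Except in Section 3, the ground field is $\mathbb C$.
- We write $[n]=\{1,\dots,n\}$, and $E_{ij}$ for the matrix units.
- For disjoint $I,J\subseteq[n]$, we set $M_{I,J}=\operatorname{span}\{E_{ij}:i\in I,\ j\in J\}\subseteq\mathfrak{sl}_n$.

## 2. Preliminaries

### 2.1. Rational singularities

We use three standard facts.

**Fact 2.1** ([Elk78, Théorèmes 4 and 5]). *Let $f:X\to Y$ be a flat morphism of schemes of finite type over $\mathbb C$.*

1. *The points $x\in X$ at which the fiber through $x$ has rational singularities form an open set.*
2. *If $Y$ and all fibers of $f$ have rational singularities, then so does $X$.*

**Fact 2.2** ([Fle81, Wat83]). *Give the coordinates of $\mathbb A^m$ positive integer weights. Let $Z\subseteq\mathbb A^m$ be a normal complete intersection of codimension $N$, defined by $N$ weighted homogeneous equations and smooth away from $0$. If the sum of the weights exceeds the sum of the degrees of the equations, then $Z$ has rational singularities.*

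**Fact 2.3** ([CLS11, Theorem 11.4.2]). *Normal toric varieties have rational singularities.*

By Fact 2.1(1), the (FRS) locus of a morphism is open. By Fact 2.1(2), a composition $g\circ f$ of (FRS) morphisms is (FRS), because $f$ maps each of its fibers flatly to a fiber of $g$. The same follows for products, since $f\times g=(f\times\mathrm{id})\circ(\mathrm{id}\times g)$. By openness, both statements also hold at a given point.

**Example 2.4.** For $e,e'\ge1$, the function $x_1\cdots x_e+y_1\cdots y_{e'}$ is (FRS) at $0$. It is flat because it is non-constant. At a singular point of its zero fiber, at least two of the $x_i$ and two of the $y_j$ vanish, so this hypersurface is normal by Serre's criterion. After changing the sign of $y_1$, it is the toric variety $x_1\cdots x_e=y_1\cdots y_{e'}$, and Fact 2.3 applies.

### 2.2. A method of degeneration

The following is a form of the degeneration principle of [AA16, §2.1].

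**Lemma 2.5.** *Let $f:X\to V$ be a polynomial map of vector spaces.*

1. *Let $\alpha_t\in\mathrm{GL}(X)$ and $\beta_t\in\mathrm{GL}(V)$, for $t\in\mathbb C^\times$, be algebraic one-parameter subgroups. Suppose that $f_t=\beta_t\circ f\circ\alpha_t$ is polynomial in $t$ and that $f_0$ is (FRS) at $0$. Then $f$ is (FRS) at every $x$ such that $\lim_{t\to0}\alpha_t^{-1}x=0$, and in particular at $0$.*
2. *If $f|_S:S\to V$ is (FRS) at $0$ for some linear subspace $S\subseteq X$, then $f$ is (FRS) at $0$.*

*Proof.* (1) Consider $F:\mathbb A^1\times X\to\mathbb A^1\times V$, $F(t,x)=(t,f_t(x))$. Its fibers are those of the maps $f_t$. The fiber through $(0,0)$ has local dimension $\dim X-\dim V$, so $F$ is flat there by miracle flatness. Hence $F$ is (FRS) at $(0,0)$, and so on a neighborhood of it. This neighborhood contains $(t,\alpha_t^{-1}x)$ for small $t\ne0$. Then $f_t$ is (FRS) at $\alpha_t^{-1}x$, which means that $f$ is (FRS) at $x$.

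(2) Apply (1) with $\beta_t=\mathrm{id}$, and with $\alpha_t$ acting as $1$ on $S$ and as $t$ on a complement. The map $f_0$ is a linear projection onto $S$ followed by $f|_S$. ∎

### 2.3. Convolution and terminal singularities

This subsection is needed only for Theorem A(2). A related statement is proved with jet schemes in [GH24, §3.2].

**Lemma 2.6.** *If $f:X\to V$ and $g:Y\to V$ are (FRS) polynomial maps of vector spaces, then every fiber $Z$ of $f*g$ has terminal singularities.*

*Proof.* The projection $\pi:Z\to Y$ is a base change of $f$. By Fact 2.1(2), $Z$ has rational singularities. It is a local complete intersection, so $K_Z$ is Cartier.

Let $E$ be an exceptional divisor over $Z$, with center $C$. We must show that its discrepancy $a(E,Z)$ is positive. This is clear unless $C$ lies in the singular locus of $Z$. In that case $\pi(C)$ lies in the critical locus of $g$, a proper closed subset of $Y$. After shrinking $Y$ around the generic point of $\overline{\pi(C)}$, there is therefore a smooth divisor $D\supseteq\pi(C)$.

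The Cartier divisor $H=\pi^{-1}(D)$ is Gorenstein and has rational singularities by Fact 2.1(2), so it is canonical [KM98, Corollary 5.24]. By inversion of adjunction [KM98, Theorem 5.50], the pair $(Z,H)$ is then purely log terminal near $H$, so $a(E,Z,H)>-1$. This number is an integer, and $C\subseteq H$. Thus $a(E,Z)=a(E,Z,H)+\operatorname{ord}_E(H)\ge1$. ∎

## 3. Lie algebra word maps

### 3.1. Formulation of the main theorem

**Theorem 3.1.** *Let $\mathfrak g$ be a semisimple $K$-Lie algebra, and let $w_i\in\mathcal L_{r_i}$, for $i\in[m]$, be words of degree at most $d$. Suppose that each $\varphi_{w_i}$ is non-zero on each simple ideal of $\mathfrak g$, and set $\Phi=\varphi_{w_1}*\dots*\varphi_{w_m}$.*

1. *If $m\ge384d^3$, then $\Phi$ is (FRS). In particular, it is flat with normal fibers.*
2. *If $m\ge768d^3$, then the fibers of $\Phi$ have terminal singularities.*

### 3.2. Reduction to homogeneous word maps

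**Proposition 3.2** (cf. [GH24, §4.4]). *To prove Theorem 3.1, it suffices to show that $\Phi$ is (FRS) at $0$ when $K=\mathbb C$, $\mathfrak g$ is simple, each $w_i$ is homogeneous, and $m\ge384d^3$.*

*Proof.* The conclusions can be checked after a field extension. Over $\overline K$, a simple ideal splits into Galois conjugate simple ideals, and a word with coefficients in $K$ that vanishes on one of them vanishes on all. So the hypothesis persists, and we may take $\mathfrak g$ split. The words, together with any given fiber, are defined over a finitely generated field, which embeds in $\mathbb C$. We may thus take $K=\mathbb C$.

Item (2) follows from item (1) by dividing the words into two groups and applying Lemma 2.6. For item (1) we may take $\mathfrak g$ simple, since $\Phi$ is the product of the corresponding maps on the simple ideals.

Let $\widetilde w_i$ be the homogeneous component of $w_i$ of highest degree among those that do not vanish on $\mathfrak g$, and let $e_i\in[d]$ be its degree. Let $\alpha_t$ act on $\mathfrak g^{r_i}$ by $t^{-d!/e_i}$, and let $\beta_t=t^{d!}$. Then $\beta_t\circ\Phi\circ\alpha_t$ is polynomial in $t$, with value $\varphi_{\widetilde w_1}*\dots*\varphi_{\widetilde w_m}$ at $t=0$. Moreover, $\alpha_t^{-1}x\to0$ for every $x$. Lemma 2.5(1) completes the reduction. ∎

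## 4. Lie algebra word maps: proof of the main theorem

We fix $d\ge1$ throughout this section.

### 4.1. Lie algebras of low rank

**Proposition 4.1.** *Let $\mathfrak g$ be simple of dimension $N$, and let $\varphi_1,\dots,\varphi_m$ be non-zero homogeneous word maps on $\mathfrak g$, of degrees $e_i\le d$. If $m\ge dN+2$, then $\varphi_1*\dots*\varphi_m$ is (FRS) at $0$.*

*Proof.* The image of $\varphi_i$ is stable under $\operatorname{Aut}(\mathfrak g)$, so it spans $\mathfrak g$. Since the source is irreducible, the image is not contained in a finite union of proper subspaces. We can therefore choose values $v_i=\varphi_i(x_i)$, one after another, so that any $N$ of them are linearly independent.

Restrict $\varphi_i$ to the line $\mathbb Cx_i$. By Lemma 2.5(2), it suffices to treat the map
$$f:\mathbb A^m\to\mathfrak g,\qquad f(z)=\sum_{i=1}^m z_i^{e_i}v_i.$$
A non-zero point of $Z=f^{-1}(0)$ has more than $N$ non-zero coordinates, so the differential of $f$ is surjective there. Every component of $Z$ has dimension at least $m-N\ge2$, and so contains such a point. Thus $Z$ is a complete intersection of codimension $N$, smooth away from $0$. It follows that $Z$ is normal and that $f$ is flat at $0$.

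Give $z_i$ the weight $d!/e_i$. The $N$ equations have degree $d!$, and $\sum_i1/e_i\ge m/d>N$. By Fact 2.2, $Z$ has rational singularities. ∎

### 4.2. Off-diagonal blocks in $\mathfrak{sl}_n$

In high rank we count the words needed for one subspace at a time.

**Definition 4.2.** Let $B$ be a linear subspace of a Lie algebra $\mathfrak g$. Its *cost* $c_{\mathfrak g}(B)$ is the least $k$ with the following property, or $\infty$ if there is none. For any non-zero homogeneous words $w_1,\dots,w_k$ of degree at most $d$, the source of $\varphi_{w_1}*\dots*\varphi_{w_k}$ has a linear subspace $S$ that is mapped into $B$, and for which the map $S\to B$ is (FRS) at $0$.

Every $k\ge c_{\mathfrak g}(B)$ has the same property, since the variables of the extra words can be set to zero.

**Lemma 4.3.**

1. *If $\iota:\mathfrak h\to\mathfrak g$ is an injective homomorphism and $B\subseteq\mathfrak h$, then $c_{\mathfrak g}(\iota B)\le c_{\mathfrak h}(B)$.*
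2. *For $B,B'\subseteq\mathfrak g$ we have $c_{\mathfrak g}(B+B')\le c_{\mathfrak g}(B)+c_{\mathfrak g}(B')$.*

*Proof.* Item (1) holds because word maps commute with homomorphisms. For (2), use one group of words for $B$ and another for $B'$. On $S\times S'$, their convolution is the product map to $B\times B'$ followed by the linear surjection $B\times B'\to B+B'$. Both maps are (FRS) at $0$. ∎

The next proposition is the heart of the proof.

**Proposition 4.4.** *Let $n\ge2d$, $p=\lfloor n/(2d)\rfloor$ and $s=\lceil p/d\rceil$. If $I,J\subseteq[n]$ are disjoint, with $|I|=p$ and $|J|=s$, then $c_{\mathfrak{sl}_n}(M_{I,J})\le2$.*

*Proof.* Let $w\in\mathcal L_r$ be non-zero and homogeneous of degree $e\le d$.

**Step 1: restriction to a matrix product.** By the Poincaré–Birkhoff–Witt theorem, $w$ is non-zero as an associative polynomial. Choose a monomial $X_{k_1}\cdots X_{k_e}$ that occurs in it, with coefficient $\lambda\neq0$.

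Since $p+s+2p(e-1)\le2pd\le n$, there are pairwise disjoint subsets
$$L_0=I,\quad L_1,\ \dots,\ L_{e-1},\quad L_e=J$$
of $[n]$ with $|L_u|=2p$ for $0<u<e$. For $A_u\in M_{L_{u-1},L_u}$, substitute
$$X_k=\sum_{u:\,k_u=k}A_u\qquad(k\in[r]).$$
This identifies the space of tuples $(A_1,\dots,A_e)$ with a linear subspace of $\mathfrak{sl}_n^r$. We have $A_uA_v=0$ unless $v=u+1$, so the only product of $e$ of these matrices that can be non-zero is $A_1\cdots A_e$. On this subspace, therefore,
$$\varphi_w=\lambda A_1\cdots A_e\in M_{I,J}.$$
After rescaling $A_1$ we may assume $\lambda=1$.

**Step 2: degeneration to monomials.** Label the elements of each $L_u$ by $0,1,\dots,|L_u|-1$. Give the entry $(A_u)_{a,b}$ the weight
$$(b-a)^2\quad\text{if }u<e,\qquad\qquad (e-1)b^2-2ab\quad\text{if }u=e.$$
The $(i,j)$ entry of $A_1\cdots A_e$ is the sum of the monomials
$$(A_1)_{a_0,a_1}\cdots(A_{e-1})_{a_{e-2},a_{e-1}}(A_e)_{a_{e-1},j},\qquad a_0=i,$$
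over all $a_1,\dots,a_{e-1}$. Such a monomial has weight
$$\sum_{u=1}^{e-1}(a_u-a_{u-1})^2+(e-1)j^2-2a_{e-1}j\;=\;-2ij+\sum_{u=1}^{e-1}(a_u-a_{u-1}-j)^2.$$
The least weight is thus $-2ij$, attained exactly when $a_u=i+uj$ for all $u<e$. These labels exist, because $i<p$ and $uj\le d(s-1)<p$. So the $(i,j)$ entry has a unique monomial of least weight, namely
$$\mu_{ij}=(A_e)_{i+(e-1)j,\;j}\prod_{u=1}^{e-1}(A_u)_{i+(u-1)j,\;i+uj}.$$
It is squarefree, and the indices of any one of its variables determine $(i,j)$. Hence no two of the $\mu_{ij}$ share a variable.

**Step 3: adding two words.** Carry out Steps 1 and 2 for a second word $w'$, in its own variables, obtaining monomials $\mu'_{ij}$. The least weight $-2ij$ is the same for both words, even if their degrees differ. Let $f$ be the convolution of the two restricted maps, with target $M_{I,J}$.

Let $\alpha_t$ multiply each variable of weight $\omega$ by $t^\omega$, and let $\beta_t$ multiply the $(i,j)$ entry by $t^{2ij}$. Then $f_t=\beta_t\circ f\circ\alpha_t$ is polynomial in $t$, and
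$$f_0=(\mu_{ij}+\mu'_{ij})_{i,j}.$$
This is a coordinate projection followed by a product of $ps$ copies of the map in Example 2.4. It is (FRS) at $0$, and by Lemma 2.5(1) so is $f$. ∎

Let $R\subseteq\mathfrak{sl}_n$ be the span of the $E_{ij}$ with $i$ odd and $j$ even.

**Corollary 4.5.** *If $n\ge2d$, then $c_{\mathfrak{sl}_n}(R)\le8d^3$.*

*Proof.* We have $2dp\le n<4dp$ and $s\le p\le ds$. So the odd indices are a union of $2d$ sets of size $p$, and the even indices are a union of $2d^2$ sets of size $s$, with overlaps allowed. Thus $R$ is a sum of $4d^3$ blocks, each of cost at most $2$. ∎

### 4.3. Classical Lie algebras of high rank

We realize $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$ on $\mathbb C^n\oplus(\mathbb C^n)^*$ with its standard alternating or symmetric form. The group $\mathrm{GL}_n$ acts on this space by isometries. It therefore acts on both Lie algebras by conjugation, and both contain $\mathfrak{sl}_n\supseteq R$.

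**Lemma 4.6.** *Let $n\ge3$ and let $\mathfrak g$ be $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. Then $\mathfrak g$ is a sum of at most $16$ images of $R$ under automorphisms of $\mathfrak g$.*

*Proof.* Let $\sigma=\operatorname{diag}(-1,1,-1,\dots)\in\mathrm{GL}_n$, and let $P\subseteq\mathfrak g$ be the $(-1)$-eigenspace of $\operatorname{Ad}(\sigma)$. We first check that $P$ is a sum of at most four images of $R$.

For $\mathfrak{sl}_n$, it is the sum of $R$ and its image under $A\mapsto-A^T$. In the other two cases, it is the sum of the root spaces of the roots $\pm\epsilon_i\pm\epsilon_j$ with $i$ odd and $j$ even, and $R$ corresponds to the signs $(+,-)$. Each sign change $\epsilon_k\mapsto-\epsilon_k$ is induced by an isometry that exchanges the $k$-th basis vector with its dual, up to sign. So each of the four choices of signs gives an image of $R$.

Now set $x=\sum_{i<n}E_{i,i+1}$ and $y=x^T$, and consider
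$$W=P+\operatorname{Ad}(\exp x)P+\operatorname{Ad}(\exp y)P.$$
This is a sum of at most $12$ images of $R$. The orthogonal complement of $P$ for the Killing form is the centralizer of $\sigma$ in $\mathfrak g$. Since $\sigma$ anticommutes with $x$ and $y$, every $z\in W^\perp$ commutes, as an operator on the natural module, with
$$\sigma,\qquad \exp(x)\,\sigma\exp(-x)=\exp(2x)\,\sigma,\qquad \exp(y)\,\sigma\exp(-y)=\exp(2y)\,\sigma.$$
Hence $z$ commutes with the unipotent operators $\exp(2x)$ and $\exp(2y)$, and so with $x$ and $y$.

The pair $x,y$ acts irreducibly on $\mathbb C^n$: a non-zero $x$-stable subspace contains the first basis vector, which generates $\mathbb C^n$ under $y$. The pair therefore also acts irreducibly on the dual space. Thus the natural module is a sum of at most two irreducible modules, and Schur's lemma gives $\dim W^\perp\le4$.

Finally, the images of $R$ span $\mathfrak g$, because $\mathfrak g$ is simple. Any proper subspace can therefore be enlarged by adding one of them. Adding at most four to $W$ gives $\mathfrak g$. ∎

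**Corollary 4.7.** *If $n\ge3d$ and $\mathfrak g$ is $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n}$ or $\mathfrak{so}_{2n+1}$, then $c_{\mathfrak g}(\mathfrak g)\le384d^3$.*

*Proof.* In the first three cases, Lemma 4.3, Corollary 4.5 and Lemma 4.6 give the bound $16\cdot8d^3=128d^3$. View $\mathfrak{so}_{2n+1}$ as the skew-symmetric matrices. It is the sum of three copies of $\mathfrak{so}_{2n}$, given by the vanishing of the $k$-th row and column for $k=1,2,3$. Its cost is thus at most $3\cdot128d^3$. ∎

### 4.4. Proof of Theorem 3.1

By Proposition 3.2, we may assume that $\mathfrak g$ is a complex simple Lie algebra, that the words are homogeneous, and that $m\ge384d^3$. We must show that $\Phi$ is (FRS) at $0$.

If $\dim\mathfrak g\le248d^2$, then $m\ge d\dim\mathfrak g+2$, and Proposition 4.1 applies. This covers all exceptional Lie algebras.

Otherwise $\mathfrak g$ is one of $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n}$ and $\mathfrak{so}_{2n+1}$. Since $3n^2\ge\dim\mathfrak g>248d^2$, we have $n\ge3d$. By Corollary 4.7, there is a linear subspace $S$ such that $\Phi|_S:S\to\mathfrak g$ is (FRS) at $0$. By Lemma 2.5(2), $\Phi$ is (FRS) at $0$. ∎
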